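\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}{{\rm cl}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\van}{{\rm van}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
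\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}

\title{The Albanese kernel in analytic motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex surface, and let $\sB(2)$ be Bloch's analytic motivic complex. For $X$ a product of two elliptic curves, Esnault and Levine \cite{EL} found a one-parameter family of cycles in the Albanese kernel $F^2\CH_0(X)$, almost all of infinite order, which die in $\HH^4(X_{\rm an},\sB(2))$. We prove that the \emph{whole} Albanese kernel dies, so that it is exactly the kernel of the cycle map. This holds on every abelian surface, and on every projective K3 surface of Picard number at least $7$ (Theorem~\ref{Main}, Corollary~\ref{MainB}). The proof uses a Cantor set of critical points of a dilogarithm integral. For an arbitrary surface with $p_g>0$, we prove that the kernel is not supported on any countable union of curves (Theorem~\ref{General}). Bloch's question whether the cycle map is injective thus has a negative answer on every such surface.
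\end{abstract}

\maketitle

\section{Curves and symbols}

Throughout, $X$ is a smooth connected projective surface over $\C$. Sheaves and cohomology refer to the classical topology unless stated otherwise. Thus $\sO$ is the sheaf of holomorphic functions, and $\sK_2$ is the sheaf associated to $U\mapsto K_2(\sO(U))$. Bloch's formula and the change of topology give the cycle map
\[
\cl:\CH_0(X)=H^2(X_{\rm Zar},\sK_{2,{\rm Zar}})\to H^2(X,\sK_2).
\]
A divisor $D$ has a class $[D]\in H^1_{|D|}(\sO^*)$. If two algebraic curves $D,D'$ cross transversally at $x$, the local class $[D]\cup[D']\in H^2_{\{x\}}(\sK_2)$ maps to $\pm\cl(x)$. Here and below, $\pm$ in a cup product formula is a sign depending only on conventions. We write $F^2\CH_0(X)$ for the kernel of the Albanese map on cycles of degree zero.

\begin{lem}\label{Sheaf}
$\sK_2$ is a sheaf of $\Q$-vector spaces, and it has no non-zero local section supported on a curve.
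\end{lem}

\begin{proof}
The group $\sO_x^*$ is divisible, so $\sO_x^*\otimes\sO_x^*$ is a $\Q$-vector space. By \cite{vdK}, $K_2(\sO_x)$ is its quotient by the subgroup generated by the elements $a\otimes(1-a)$. This subgroup is divisible, since $a\otimes(1-a)=n\sum_{c^n=a}c\otimes(1-c)$. This proves the first assertion.

Let $U$ be a ball around $x$, and suppose that $\sigma\in K_2(\sO(U))$ has zero germ at some point of $U$. For any field extension, the kernel of the map on $K_2$ is torsion. So $\sigma$ is torsion in $K_2$ of the fraction field of $\sO(U)$, and hence in $K_2$ of the fraction field of $\sO_x$. As $\sO_x$ is a regular local ring containing a field, $K_2(\sO_x)$ injects into the latter group \cite{Pa}. Hence $\sigma_x=0$.
\end{proof}

For $b\in\C^*$, the sheaf map $g\mapsto\{e^g,b\}$ induces a homomorphism
\[
H^2(X,\sO)\to H^2(X,\sK_2),\qquad \xi\mapsto\langle\xi,b\rangle=\exp(\xi)\cup b.
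\]
We put
\[
N(X)=\{\xi\in H^2(X,\sO)\mid \langle\xi,b\rangle=0\text{ for all }b\in\C^*\}.
\]
This is a $\Q$-subspace of $H^2(X,\sO)$.

Let $U\subset X$ be open, $\tau\in H_2(U,\Z)=H^2_c(U,\Z)$, and let $\sigma$ be a section over $U$ of a sheaf $\sF$. We write $[\tau,\sigma]$ for the image of $\tau$ under $\sigma:\Z\to\sF|_U$. We regard it as an element of $H^2(X,\sF)$, or of $H^2_c(U',\sF)$ for an open set $U'\supset U$. It is additive in $\sigma$ and commutes with sheaf maps. We identify $H^2(X,\sO)$ with the dual of $H^0(X,\Omega^2)$ in such a way that
\[
[\tau,g](\omega)=\int_\tau g\,\omega.
\]

For $\Sigma\subset X$ closed, let $\sF|_\Sigma$ be the topological restriction, and let $U=X\setminus\Sigma$. We have the boundary maps $\delta:H^1(\Sigma,\sF|_\Sigma)\to H^2_c(U,\sF)$ and $\partial:\sO^*(U)\to H^1_\Sigma(X,\sO^*)$. They satisfy
\begin{equation}\label{Adjoint}
\delta\lambda\cup\phi=\pm\lambda\cup\partial\phi\quad\text{in }H^2(X,\sF\otimes\sO^*).
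\end{equation}
To see this, extend representatives of $\lambda$ and $\phi$ to Godement cochains on $X$, and take the differential of their product.

\begin{lem}\label{Gysin}
Let $\iota:C\to X$ be the inclusion of a smooth curve. Let $\lambda\in H^1(C,\sO_X^*|_C)$, with image $\bar\lambda\in\Pic(C)$. Then $\lambda\cup[C]=\pm\cl(\iota_*\bar\lambda)$.
\end{lem}

\begin{proof}
By Lemma~\ref{Sheaf}, $\sH^0_C(\sK_2)=0$. Cup product with $[C]$ is therefore induced by the sheaf map
\[
\sO_X^*|_C\to\sH^1_C(\sK_2),\qquad v\mapsto\{v,f\},
\]
where $f$ is a local equation of $C$. The target is the sheaf of sections defined off $C$, modulo those which extend across $C$.

This map kills the germs $v=1-af$. Indeed, if $a$ is a unit, then $\{v,f\}=-\{v,a\}$, which extends. If $a$ is not a unit, then $v=(1-f)(1-a'f)$ with the unit $a'=(a-1)/(1-f)$. It follows that $\lambda\cup[C]$ depends only on $\bar\lambda$.

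Now $\Pic(C)$ is generated by the classes of points $x$. The class of $x$ lifts to the class of a small disc in an algebraic curve crossing $C$ transversally at $x$. For this lift, the formula is the description of $\cl(x)$ recalled above.
\end{proof}

For $C\subset X$ smooth and connected, let $H^1(C,\Z)_\van$ be the kernel of the Gysin map to $H^3(X,\Z)$. For $\gamma\in H^1(C,\Z)_\van$, put
\[
\beta(C,\gamma)=\gamma\cup[C]\in H^2(X,\sO^*).
\]
Its image in $H^3(X,\Z(1))$ is zero, so it lies in $\exp H^2(X,\sO)$. For $b\in\C^*$, let $b^\gamma\in\Pic^0(C)$ be the line bundle of the local system obtained from $\gamma$ by the map $\Z\to\C^*$, $1\mapsto b$. For an elliptic curve and a primitive $\gamma$, the map $b\mapsto b^\gamma$ is the Tate parametrization, as in \cite[Lemma 1.1]{EL}. Lemma~\ref{Gysin} gives
\begin{equation}\label{GreenFormula}
\cl(\iota_*b^\gamma)=\pm\beta(C,\gamma)\cup b.
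\end{equation}
This is an analogue in $\sK_2$ of Green's construction of his higher Abel--Jacobi map \cite{Gr}.

If $C$ is ample, the kernel $J_\van(C)$ of $\Pic^0(C)\to\Alb(X)$ is connected, by the Lefschetz theorem. It is then generated by the elements $b^\gamma$ with $\gamma\in H^1(C,\Z)_\van$. Every zero-cycle is supported on a smooth ample curve, so \eqref{GreenFormula} yields:

\begin{prop}\label{Reduction}
If $N(X)=H^2(X,\sO)$, then $\cl$ vanishes on $F^2\CH_0(X)$. \qed
\end{prop}

We need to know how $\beta$ varies; compare \cite[Lemma 5]{V1}.

\begin{lem}\label{Variation}
Let $L$ be a line bundle, and let $F\in H^0(X,L)$ define a smooth connected curve $C_0$. For small $v\in H^0(X,L)$, let $C_v$ be the divisor of $F+v$, and transport $\gamma\in H^1(C_0,\Z)_\van$ to $C_v$. Then
\[
\beta(C_v,\gamma)=\beta(C_0,\gamma)\exp\Lambda(v),
\]
where $\Lambda$ is holomorphic with values in $H^2(X,\sO)$, $\Lambda(0)=0$, and
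\[
d\Lambda_0(v)(\omega)=\pm2\pi i\int_{C_0}\gamma\wedge\Res\frac{v\omega}{F}.
\]
\end{lem}

\begin{proof}
Apply \eqref{Adjoint} with $\Sigma$ a closed tubular neighborhood of $C_0$, $\lambda=\gamma$ and $\phi=1+v/F$. We have $\partial\phi=[C_v]-[C_0]$, and $\tau=\delta\gamma$ is the tube over a cycle dual to $\gamma$. So we may take $\Lambda(v)(\omega)=\pm\int_\tau\log(1+v/F)\,\omega$. Now differentiate and use the residue formula.
\end{proof}

We shall combine this with the fact that the image of $H^2(X,2\pi i\Q)$ is dense in $H^2(X,\sO)$, and has torsion exponentials.

\begin{lem}\label{Corr}
Let $Y$ be another smooth projective surface, and let $\Gamma\in\CH^2(Y\times X)_\Q$. Then $\Gamma_*:H^2(Y,\sO)\to H^2(X,\sO)$ maps $N(Y)$ into $N(X)$.
\end{lem}

\begin{proof}
By the moving lemma of Friedlander and Lawson \cite[Theorem 3.1]{FL}, a cycle can be moved so as to meet properly all subvarieties of a given complementary dimension and bounded degree. Apply this to the subvarieties $Y\times\{x\}$. We are reduced to the case where $\Gamma$ is an irreducible surface which is finite over $X$.

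Let $\Gamma'$ be its normalization, with projections $f:\Gamma'\to Y$ and $h:\Gamma'\to X$. As $\Gamma'$ is Cohen--Macaulay, $h$ is finite and flat. So there is a transfer $h_*\sK_2\to\sK_2$, and by the projection formula it sends $\{e^g,b\}$ to $\{e^{\Tr g},b\}$. Hence $\Tr\circ f^*$ maps $N(Y)$ into $N(X)$. The trace on $H^2(\sO)$ is Serre dual to the pull-back of two-forms, so $\Tr\circ f^*=\Gamma_*$.
\end{proof}

\section{Elliptic pencils on K3 surfaces}

Let $S$ be a projective K3 surface with a non-zero holomorphic two-form $\omega$. We use $\omega$ to identify $H^2(S,\sO)$ with $\C$. Let $f:S\to\PP^1$ be a fibration in curves of genus one, with fibers $S_p$. Let $T\subset S$ be a compact oriented real surface with $\int_T\omega\ne0$. The first three lemmas give conditions for a class $[T,\{e^g,u\}]$ to vanish.

\begin{lem}\label{Moments}
Let $\Delta\subset\C$ be an open disc containing $f(T)$, let $A\in\sO^*(\Delta)$, and let $g$ be holomorphic near $T$. Suppose that
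\[
\int_Tf^n\,A(f)^{-1}g\,\omega=0\quad\text{for all }n\ge0.
\]
Then $[T,\{e^g,A(f)\}]=0$ in $H^2(S,\sK_2)$.
\end{lem}

\begin{proof}
Polynomials are dense in $\sO(\Delta)$, so $\int_Th(f)g\,\omega=0$ for all $h\in\sO(\Delta)$. Put $U=f^{-1}(\Delta)$. We have $f_*\sO_S=\sO_{\PP^1}$ and $R^1f_*\sO_S\cong\Omega^1_{\PP^1}$. The Leray spectral sequence thus gives $H^2_c(U,\sO)\cong H^1_c(\Delta,\Omega^1)$. By Serre duality on the disc, an element $\xi$ of this group is zero as soon as $h\xi$ maps to zero in $H^1(\PP^1,\Omega^1)\cong H^2(S,\sO)$ for all $h\in\sO(\Delta)$. Hence $[T,g]=0$ in $H^2_c(U,\sO)$. Now apply the sheaf map $g\mapsto\{e^g,A(f)\}$, which is defined on all of $U$.
\end{proof}

Call a regular value $p$ of $f$ \emph{negligible} if $\cl$ kills the image of $\Pic^0(S_p)$ in $\CH_0(S)$. The next lemma is an easy analogue of the density results for constant cycle curves in \cite{Hu1}.

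\begin{lem}\label{Dense}
The negligible values are dense in $\PP^1$.
\end{lem}

\begin{proof}
Let $p_0$ be a regular value, and take $\gamma\neq0$ in $H^1(S_{p_0},\Z)$. It lies in the vanishing part, as $H^3(S,\Z)=0$. A non-zero holomorphic form on an elliptic curve has non-zero product with $\gamma$. By Lemma~\ref{Variation} for $L=f^*\sO(1)$, a local logarithm of $\beta(S_p,\gamma)$ is therefore an open function of $p$. So $\beta(S_p,\gamma)$ is torsion for values $p$ arbitrarily near $p_0$. Such a $p$ is negligible, by \eqref{GreenFormula}, Lemma~\ref{Sheaf}, and the surjectivity of $b\mapsto b^\gamma$ onto $\Pic^0(S_p)$.
\end{proof}

\begin{lem}\label{Rigid}
Let $p\neq p'$ be negligible values outside $f(T)$, and let $\phi$ be a rational function with divisor $S_p-S_{p'}$. Suppose that $Q$ is a holomorphic square root of $\phi$ near $T$. Then there is a $\kappa\in\C^*$ such that
\[
[T,\{e^g,\kappa Q\}]=0
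\]
for every $g$ holomorphic near $T$.
\end{lem}

\begin{proof}
Since $H^3(S,\Z)=0$ and $\int_T\omega\ne0$, the map $c\mapsto[T,c]$ from $\C^*$ to $H^2(S,\sO^*)$ is onto. Choose $\kappa$ so that the class $[T,\kappa^2\phi]$ is trivial. By Lemma~\ref{Sheaf}, it suffices to show that $[T,\{e^g,\kappa^2\phi\}]=0$.

If $g$ is constant, this class is $\pm[T,\kappa^2\phi]\cup e^g=0$. After subtracting a constant from $g$, we may thus assume that $\int_Tg\,\omega=0$. Put $\Sigma=S_p\cup S_{p'}$. The class $[T,g]\in H^2_c(S\setminus\Sigma,\sO)$ dies in $H^2(S,\sO)$, so it equals $\delta\lambda$ for some $\lambda\in H^1(\Sigma,\sO_S|_\Sigma)$. By \eqref{Adjoint},
\[
[T,\{e^g,\kappa^2\phi\}]=\pm\exp(\lambda)\cup([S_p]-[S_{p'}]).
\]
As $\exp(\lambda)$ has degree zero on both fibers, this vanishes by Lemma~\ref{Gysin}.
\end{proof}

We shall use three such fibrations at once. Let $Z\subset(\PP^1)^3$ be the closure of the torus $x_1x_2x_3=1$. It is the del Pezzo surface of degree six, and the boundary $\partial Z$ of the torus is an anticanonical divisor. The space $V=H^0(Z,\sO(2\partial Z))$ consists of Laurent polynomials, and contains the constant $1$.

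Call $P\in V$ \emph{smooth} if its divisor $B\in|-2K_Z|$ is smooth. This is a dense open condition. For smooth $P$, the double cover $w^2=P$ of $Z$ is a K3 surface $S_P$, with the two-form
\[
\omega=\frac{\omega_0}{w},\qquad \omega_0=\frac1{(2\pi i)^2}\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3}.
\]
The general fiber of $x_j:Z\to\PP^1$ is a rational curve meeting $B$ in four points. So each $x_j:S_P\to\PP^1$ is a fibration in curves of genus one.

\begin{lem}\label{Periods}
Let $X$ be a projective K3 surface of Picard number at least $7$. Every non-empty open subset $O$ of $V$ contains a smooth $P$ for which there is a Hodge isometry $H^2(S_P,\Q)\cong H^2(X,\Q)$.
\end{lem}

\begin{proof}
We may take $O$ to be a ball of smooth elements, and identify all the groups $H^2(S_P,\Q)$ with one quadratic space $H$. The covering involution splits $H$ as $H^+\oplus H^-$. Here $H^+$ comes from $Z$, and is the diagonal form with entries $2,-2,-2,-2$. The space $H^-$ has signature $(2,16)$. Let $\mathcal D\subset\PP(H^-_\C)$ be the period domain $\{\sigma^2=0,\ \sigma\cdot\bar\sigma>0\}$.

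The period map $O\to\mathcal D$ is a submersion. Indeed, the Kodaira--Spencer map
\[
V\to H^0(B,N_{B/Z})\to H^1(Z,T_Z(-\log B))=H^1(S_P,T_{S_P})^+
\]
is onto, because $H^1(Z,\sO)=H^1(Z,T_Z)=0$. Contraction with $\omega$ identifies its target with $H^{1,1}(S_P)^-$, the tangent space of $\mathcal D$.

By Meyer's theorem, an indefinite rational form of rank at least five is isotropic. So $\NS(X)_\Q$ contains a hyperbolic plane, which is the diagonal form with entries $2,-2$. Its complement is negative definite of rank at least five. By the same theorem, a negative definite rational form of rank at least four represents $-2$. Using this twice, we embed $H^+$ in $\NS(X)_\Q$.

Witt's theorem now gives an isometry $H^2(X,\Q)\cong H$ carrying the period of $X$ into $\mathcal D$. The orthogonal group of $H^-_\R$ is transitive on $\mathcal D$. It is generated by reflections, so the orthogonal group of $H^-$ is dense in it. We can therefore move the period of $X$ into the open image of $O$ by a rational isometry.
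\end{proof}

\section{A Cantor set of Steinberg relations}

Kupka \cite{Ku} showed that a cubic function of infinitely many variables can have an interval of critical values; see also \cite{LRT}. We need a complex version of his example which is stable under perturbation.

Let $(\mu_n)_{n\ge0}$ be a summable sequence of non-zero complex numbers. Let $\mathbf B$ be the set of families $y=(y_{j,n})$, $j\in\{1,2,3\}$, $n\ge0$, with $|y_{j,n}|<3$. Give it the product topology, and write $y_n\in\C^3$ for the $n$th triple. Put
\[
\Phi(v)=v_1v_2v_3-v_1-v_2-v_3,\qquad W^0(y)=\sum_n\mu_n\Phi(y_n).
\]
Call a function $R$ on $\mathbf B$ \emph{$\eta$-small} if it is holomorphic in each finite set of variables, if $R$ and its partial derivatives $\partial_{j,n}R$ are continuous, and if
\[
|\partial_{j,n}R|\le\eta|\mu_n|\quad\text{for all }j,n.
\]

\begin{lem}\label{Kupka}
There are absolute constants $\eta_1,c_1>0$ with the following property. Let $R,R'$ be $\eta$-small, with $\eta\le\eta_1$. Then to each $\epsilon\in\{\pm1\}^\N$ one can attach a point $y(\epsilon)\in\mathbf B$ such that:
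\begin{enumerate}
\item $|y(\epsilon)_{j,n}-\epsilon_n|\le1/2$, and all partial derivatives of $W^0+R$ vanish at $y(\epsilon)$;
\item the function $a(\epsilon)=\frac14(W^0+R')(y(\epsilon))$ is continuous;
\item changing one sign $\epsilon_n$ from $1$ to $-1$ adds $\mu_n(1+\theta)$ to $a(\epsilon)$, where $|\theta|\le c_1\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf B'$ be the subset where all $|y_{j,n}|\le2$. Put $G_{j,n}=\mu_n^{-1}\partial_{j,n}R$ and $\|y\|_\mu=\sum_{j,n}|\mu_ny_{j,n}|$. Cauchy's estimate, in finitely supported directions of sup norm one, gives
\[
\sum_{l,m}|\partial_{l,m}\partial_{j,n}R|\le\eta|\mu_n|\quad\text{on }\mathbf B'.
\]
So $G$ is $\eta$-Lipschitz on $\mathbf B'$ for the sup norm. Since the Hessian is symmetric, the same inequality shows that $G$ is $\eta$-Lipschitz for $\|\cdot\|_\mu$. The function $R'$ is also $\eta$-Lipschitz for $\|\cdot\|_\mu$. These three statements are first obtained for points differing in finitely many coordinates, and then extend by continuity.

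The gradient $\nabla\Phi=(v_2v_3-1,v_1v_3-1,v_1v_2-1)$ is even. It vanishes at $\mathbf 1=(1,1,1)$, and has invertible differential there. Let $\psi$ be its local inverse with $\psi(0)=\mathbf 1$. For small $\eta$, the map
\[
y\mapsto\big(\epsilon_n\psi(-G(y)_n)\big)_n
\]
is a contraction of $\mathbf B'$ for the sup norm. Let $y=y(\epsilon)$ be its fixed point. Then $\nabla\Phi(y_n)+G(y)_n=0$, and $y_n=\epsilon_nv_n$ with $v_n=\mathbf 1+O(\eta)$. This proves (1). All implied constants here are absolute.

Let $y',v'$ belong to another sequence $\epsilon'$, and put $d=\sum|\mu_n||\epsilon_n-\epsilon_n'|$. Then
\[
\|v-v'\|_\mu=O(\eta)\|y-y'\|_\mu,\qquad \|y-y'\|_\mu\le6d+\|v-v'\|_\mu.
\]
For small $\eta$, it follows that $\|y-y'\|_\mu\le12d$ and $\|v-v'\|_\mu=O(\eta d)$. As $\Phi$ is odd and $\Phi(\mathbf 1)=-2$, we get
\begin{align*}
W^0(y)-W^0(y')&=\sum\mu_n(\epsilon_n-\epsilon'_n)\Phi(v_n)+\sum\mu_n\epsilon'_n\big(\Phi(v_n)-\Phi(v_n')\big)\\
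&=-2\sum\mu_n(\epsilon_n-\epsilon'_n)+O(\eta d).
\end{align*}
Moreover $|R'(y)-R'(y')|\le12\eta d$. This gives (2) and (3).
\end{proof}

\begin{lem}\label{Span}
Let $\Theta$ be a compact set of non-real numbers of modulus less than one. There is an $\eta_0>0$, depending only on $\Theta$, with the following property. Suppose that $\mu_{n+1}/\mu_n\in\Theta$ for all $n\ge n_0$. Let $a:\{\pm1\}^\N\to\C$ be continuous, and suppose that changing $\epsilon_n$ from $1$ to $-1$ always adds $\mu_n(1+\theta)$ to $a$, with $|\theta|\le\eta_0$. Then the values of $a$ generate the additive group $\C$.
\end{lem}

\begin{proof}
There are $c,\lambda>0$, depending only on $\Theta$, such that the following hold for $n\ge n_0$. First, $|\mu_{n+2}|\ge\lambda|\mu_n|$. Second, each $z\in\C$ can be written as $u\mu_n+v\mu_{n+1}$ with $u,v$ real and $|u|+|v|\le c|z/\mu_n|$. Put $\eta_0=\lambda/(2c)$ and $\ell=4/\lambda$, and fix an integer $M\ge c\ell$.

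Take $z$ with $|z|\le\ell|\mu_{n_0}|$. Consider $2M$ sequences $\epsilon^1,\dots,\epsilon^{2M}$, all equal to $(1,1,\dots)$ at first, and the sum
\[
\sigma=\sum_{k\le M}a(\epsilon^k)-\sum_{k>M}a(\epsilon^k).
\]
Suppose that no sign in a position $\ge n$ has yet been changed, and that $|z-\sigma|\le\ell|\mu_n|$. This holds at the start, with $n=n_0$.

Write $z-\sigma=u\mu_n+v\mu_{n+1}$, and round $u,v$ toward zero to integers $u',v'$. Then $|u'|+|v'|\le c\ell\le M$. Change the $n$th sign in $|u'|$ of the sequences, taken from the first or the second half according to the sign of $u'$. Do the same for $v'$ in position $n+1$. The new sum satisfies
\[
|z-\sigma|\le(2+\eta_0c\ell)|\mu_n|=\lambda\ell|\mu_n|\le\ell|\mu_{n+2}|.
\]
Continue with $n+2$. The sequences converge, and in the limit $\sigma=z$ by continuity. So the group generated by the values of $a$ contains a disc around $0$.
\end{proof}

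The main step is to realize these two lemmas by Steinberg relations on $S_P$. The variables $y_{j,n}$ will be rescaled Taylor coefficients of three units, one for each fibration.

\begin{prop}\label{Key}
There is a neighborhood $O$ of $1$ in $V$ such that $N(S_P)=H^2(S_P,\sO)$ for every smooth $P\in O$.
\end{prop}

\begin{proof}
Put $r=1/100$ and $\Theta=\{\theta\mid|\theta-ir^3|\le r^3/2\}$. Fix $\eta>0$ with $\eta\le\eta_1$ and $c_1\eta\le\eta_0$, the constants being those of Lemmas~\ref{Kupka} and~\ref{Span}. Let $\nu\in(0,1)$ be a small absolute constant, to be fixed below in terms of $\eta$.

\smallskip
\emph{Coordinates.}
For $P$ near $1$, the function $\rho=P^{-1/2}$ is holomorphic and close to $1$ on the compact region $10^{-6}\le|x_j|\le10^6$ of the torus. Lift this region to $S=S_P$ by $w=1/\rho$, so that $\omega=\rho\,\omega_0$ there. Let $T\subset S$ be the lift of $|x_1|=|x_2|=|x_3|=1$, oriented so that $\int_T\omega_0=1$.

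By Lemma~\ref{Dense}, we can choose a negligible value $p_j$ of $x_j$ as close as we like to $e^{-\pi i/6}/r$. Put $z_j=x_j/p_j$ and $q=1/(p_1p_2p_3)$. We arrange that $r/2<1/|p_j|<2r$ and $|q-ir^3|<r^3/4$. Then
\[
z_1z_2z_3=q,\qquad z_j(T)\subset\Delta:=\{|z|<2r\}.
\]
Expand $\rho-1=\sum\rho_{kl}z_2^kz_3^l$ as a Laurent series. By Cauchy's estimates on $1/2\le|z_2|,|z_3|\le2$, we can choose $O$ so small that, for all $P\in O$ and all $p_j$ as above,
\begin{equation}\label{Rho}
\sum_{k,l\in\Z}|\rho_{kl}|(1+|k|)^{3/2}(1+|l|)^{3/2}\le\nu.
\end{equation}
We require the same for the other two pairs of variables. In particular $\int_T\omega\ne0$.

\smallskip
\emph{Power series.}
Let $\sA$ be the space of series $F=\sum_{n\ge0}F_nz^n$ for which
\[
\|F\|=\sup_n\,(n+1)^{3/2}|F_n|
\]
is finite. It is an algebra, with $\|FF'\|\le15\|F\|\|F'\|$, as one sees by splitting the convolution sum at $n/2$. For $F_1,F_2,F_3\in\sA$ and $m\geq0$, we have
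\[
\int_Tz_1^mF_2(z_2)F_3(z_3)\,z_2^kz_3^l\,\omega_0=q^mF_{2,m-k}F_{3,m-l}.
\]
Also $m+1\le(m-k+1)(1+|k|)$ when $m\ge k$. Use \eqref{Rho}, and sum over the terms of $F_1$. Since $|q|<1/2$, this gives
\begin{equation}\label{Estimate}
\Big|\int_Tz_1^nF_1(z_1)F_2(z_2)F_3(z_3)(\omega-\omega_0)\Big|\le\frac{2\nu|q|^n}{(n+1)^3}\|F_1\|\|F_2\|\|F_3\|.
\end{equation}
The same bound holds with $\omega_0$ in place of $\omega-\omega_0$ and $1$ in place of $\nu$. Both bounds hold for $z_2^n$ and $z_3^n$ as well.

The coefficients $s_n$ of $\sqrt{1-z}$ satisfy $1/4\le(n+1)^{3/2}|s_n|\le3/2$ and $s_{n+1}/s_n\to1$. By Lemma~\ref{Dense}, choose a negligible value $e_j$ of $z_j$ of very large modulus, and put
\[
Q_j(z)=\Big(\frac{1-z}{1-z/e_j}\Big)^{1/2}=\sum_nQ_{j,n}z^n,\qquad Q_{j,0}=1.
\]
As $e_j\to\infty$, the series $Q_j$ tends to $\sqrt{1-z}$ in $\sA$, so $Q_{j,n}/s_n\to1$ uniformly in $n$. We may thus assume that
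\[
1/5\le(n+1)^{3/2}|Q_{j,n}|\le2,
\]
and that the sequence
\[
\mu_n=q^nQ_{1,n}Q_{2,n}Q_{3,n}
\]
satisfies $\mu_{n+1}/\mu_n\in\Theta$ for large $n$. Lemma~\ref{Rigid} provides constants $\kappa_j$ such that
\begin{equation}\label{QRigid}
[T,\{e^g,\kappa_jQ_j(z_j)\}]=0\quad\text{for all $g$ holomorphic near }T.
\end{equation}

\smallskip
\emph{The dilogarithm integral.}
For $y\in\mathbf B$, put $A_j(z)=\sum_ny_{j,n}Q_{j,n}z^n$, so that $\|A_j\|\le6$. From now on $A_j$ and $Q_j$ are evaluated at $z_j$. Define
\[
\Pi_0=A_1A_2A_3,\quad \Pi_1=A_1Q_2Q_3,\quad \Pi_2=Q_1A_2Q_3,\quad \Pi_3=Q_1Q_2A_3,
\]
and, for $m\ge1$,
\[
W_m(y)=\int_T(\Pi_0^m-\Pi_1^m-\Pi_2^m-\Pi_3^m)\,\omega.
\]
The restrictions of the $A_j$ to $T$ depend continuously on $y$, so $W_m$ and its partial derivatives are continuous. We have
\begin{equation}\label{Derivative}
\partial_{j,n}W_m=mQ_{j,n}\int_Tz_j^nA_j^{m-1}\Big(\prod_{l\ne j}A_l^m-\prod_{l\ne j}Q_l^m\Big)\omega.
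\end{equation}
If $\omega$ is replaced by $\omega_0$, then $W_1$ becomes exactly $W^0$. Moreover $|Q_{j,n}||q|^n(n+1)^{-3}\le250|\mu_n|$. So \eqref{Estimate} shows that, for an absolute constant $c$, the function $W_m$ is $c^m$-small and $W_1-W^0$ is $c\nu$-small. We now fix $\nu\le\eta/(2c)$.

For small $b\ne0$, put
\[
W=\sum_{m\ge1}\frac{b^{m-1}}{m^2}W_m,\qquad W'=\sum_{m\ge1}\frac{b^{m-1}}{m}W_m.
\]
Thus $bW$ is the integral of ${\rm Li}_2(b\Pi_0)-\sum_{j=1}^3{\rm Li}_2(b\Pi_j)$ against $\omega$. There is a $b_0>0$ such that, for $0<|b|<b_0$, we have $|b\Pi_j|<1/2$ on $T$, and the functions $R=W-W^0$ and $R'=W'-W^0$ are $\eta$-small.

Fix such a $b$. Lemma~\ref{Kupka} gives critical points $y(\epsilon)$ of $W$. By Lemma~\ref{Span}, the numbers $W'(y(\epsilon))$ generate the group $\C$.

\smallskip
\emph{The Steinberg relation.}
Take $y=y(\epsilon)$. The constant term of $A_j$ has modulus at least $1/2$, and its other coefficients have modulus at most $3$. So $A_j$ has no zero on $\Delta$. Put $g_j=\log(1-b\Pi_j)$ for $0\le j\le3$. By \eqref{Derivative}, the equations $\partial_{j,n}W=0$ say that
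\[
\int_Tz_j^nA_j^{-1}(g_0-g_j)\,\omega=0\qquad(j=1,2,3;\ n\ge0).
\]
Lemma~\ref{Moments}, applied to the fibration $z_j$, gives
\begin{equation}\label{ARigid}
[T,\{e^{g_0-g_j},\kappa_jA_j\}]=0\qquad(j=1,2,3).
\end{equation}

Near $T$ we have the four Steinberg relations $\{e^{g_j},b\Pi_j\}=0$. Subtract the last three from the first, and put $b'=b/(\kappa_1\kappa_2\kappa_3)$. We obtain
\[
\{e^{g_0-g_1-g_2-g_3},b'\}+\sum_{j=1}^3\{e^{g_0-g_j},\kappa_jA_j\}-\sum_{\substack{1\le j,l\le3\\ j\ne l}}\{e^{g_j},\kappa_lQ_l\}=0.
\]
Apply $[T,\cdot\,]$. The two sums vanish by \eqref{ARigid} and \eqref{QRigid}. Since $\int_T(g_0-g_1-g_2-g_3)\,\omega=-bW'(y)$, what remains is
\[
\langle bW'(y(\epsilon)),b'\rangle=0.
\]
Letting $\epsilon$ vary, we get $\langle\xi,b'\rangle=0$ for all $\xi\in\C$. The $\kappa_j$ do not depend on $b$. So $b'$ runs over a punctured disc, and this generates $\C^*$.
\end{proof}

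\section{Indetectability of the Albanese kernel}

\begin{thm}\label{Main}
Let $X$ be an abelian surface, or a projective K3 surface of Picard number at least $7$. Then $\cl:\CH_0(X)\to H^2(X,\sK_2)$ vanishes on all of $F^2\CH_0(X)$.

The same holds for every surface $X$ such that $H^2(X,\sO)$ is spanned by the images of groups $H^2(Y,\sO)$, with $Y$ of these two kinds, under algebraic correspondences.
\end{thm}

\begin{proof}
By Proposition~\ref{Reduction}, it suffices to show that $N(X)=H^2(X,\sO)$.

Let $X$ be a K3 surface as in the statement. By Lemma~\ref{Periods}, there is a Hodge isometry $H^2(S_P,\Q)\cong H^2(X,\Q)$ with $P$ in the set $O$ of Proposition~\ref{Key}. By Buskin's theorem \cite{Bu} (see also \cite{Hu2}), every rational Hodge isometry between projective K3 surfaces is induced by an algebraic cycle with rational coefficients. Lemma~\ref{Corr} now gives $N(X)=H^2(X,\sO)$.

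If $X$ is abelian, its Kummer surface $Y$ has Picard number at least $17$. The graph of the rational map $X\dashrightarrow Y$ induces an isomorphism $H^2(Y,\sO)\to H^2(X,\sO)$, so Lemma~\ref{Corr} applies again. The last assertion follows from the same lemma.
\end{proof}

The last assertion covers, for instance, the product of two curves whose Jacobians are isogenous to products of elliptic curves.

We now pass to Bloch's complex $\sB(2)$ \cite{Bl2}. We use the following facts from \cite{Bl2} and \cite{E}, which are collected in \cite[Example 3.2]{EL}. The complex has two non-zero cohomology sheaves. In degree one it has the constant sheaf on a countable group $\Delta^*(1)$, and in degree two it has $\sK_2$. Hence there is an exact sequence
\begin{equation}\label{BSeq}
H^3(X,\Delta^*(1))\to\HH^4(X,\sB(2))\to H^2(X,\sK_2).
\end{equation}
There is a natural cycle map $\cl_\sB:\CH_0(X)\to\HH^4(X,\sB(2))$ lifting $\cl$. The cycle map to Deligne cohomology factors through it, so $\ker\cl_\sB\subset F^2\CH_0(X)$.

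\begin{cor}\label{MainB}
Let $X$ be an abelian surface, or a projective K3 surface of Picard number at least $7$. Then
\[
\ker\big(\cl_\sB:\CH_0(X)\to\HH^4(X,\sB(2))\big)=F^2\CH_0(X).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{Main} and \eqref{BSeq}, $\cl_\sB$ maps $F^2\CH_0(X)$ into the image of $H^3(X,\Delta^*(1))$. This group is zero if $X$ is a K3 surface.

Let $X$ be abelian. By \cite{Bl1}, $F^2\CH_0(X)$ is generated by the cycles $(x+x')-(x)-(x')+(0)$, and these are biadditive in $x,x'$. So $F^2\CH_0(X)$ is divisible, and the automorphism $-1$ of $X$ acts on it trivially. The same automorphism acts by $-1$ on $H^3(X,\Delta^*(1))$. Hence $\cl_\sB(F^2\CH_0(X))$ is divisible and killed by $2$, so it is zero.
\end{proof}

\begin{ex}
Let $X=E\times E'$, with Tate parametrizations $p,p'$, and put
\[
p(u)*p'(v)=(p(u),p'(v))-(p(u),0)-(0,p'(v))+(0,0).
\]
Bloch asked whether $\cl_\sB$ is injective. Esnault and Levine \cite[Theorems 2.3 and 3.1]{EL} showed that it is not: the cycle $p(u)*p'(1-u)$ dies under $\cl_\sB$, and has infinite order for all but countably many $u$. By Corollary~\ref{MainB}, $p(u)*p'(v)$ dies for \emph{all} $u$ and $v$. Thus $\cl_\sB$ retains nothing but the degree and the Albanese image, although $F^2\CH_0(X)$ is infinite dimensional \cite{M}.

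Their vanishing theorem uses the Steinberg relation only for constants, and so applies to a wider, axiomatically defined class of complexes. Our proof needs the relation for non-constant functions, and we claim nothing for that wider class.

In spite of the resemblance in \eqref{GreenFormula}, the map $\cl$ behaves quite differently from Green's higher Abel--Jacobi map. Voisin \cite[Theorem 2]{V1} showed that the latter has infinite dimensional image on regular surfaces with $p_g>0$. The group $H^2(X,\sK_2)$ has also been studied by H\"ormann \cite{Ho}, who proves that rationally it surjects onto the Hodge classes of type $(2,2)$ when $X$ is a complex torus with algebraic period matrix.
\end{ex}

\section{The general situation}

In this section $X$ is any surface with $p_g>0$. We produce cycles in the kernel by moving a curve until the class $\beta$ becomes torsion. The use of simple abelian varieties to show that they are non-trivial follows Voisin's treatment of Green's map \cite[\S2]{V1}; see also \cite{BDPR}.

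\begin{lem}\label{Onto}
There is an integer $g$ such that every element of $\exp H^2(X,\sO)$ equals, modulo torsion, $\beta(C',\gamma')$ for some smooth ample curve $C'$ of genus $g$ and some $\gamma'\in H^1(C',\Z)_\van$.
\end{lem}

\begin{proof}
Take $L$ very ample, with $h^0(L)>p_g$ and $H^0(X,K_X\otimes L^{-1})=0$. Let $F\in H^0(X,L)$ define a smooth curve $C_0$, and let $g$ be its genus. Let $H$ be the $(1,0)$-part of the vanishing cohomology of $C_0$. The cup product identifies $H^1(C_0,\R)_\van$ with the complex dual $H^\vee$.

For a non-zero two-form $\omega$, the forms $\Res(v\omega/F)$, $v\in H^0(X,L)$, make up a subspace $H_\omega$ of $H$. As $\omega$ does not vanish identically along $C_0$, its dimension is $h^0(L)-1\ge p_g$. The point $[\omega]$ moves in a projective space of dimension $p_g-1$. So the union of the annihilators of the $H_\omega$ is a proper closed cone in $H^\vee$.

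Choose $\gamma'\in H^1(C_0,\Z)_\van$ outside this cone. For this class, the differential $d\Lambda_0$ of Lemma~\ref{Variation} is onto. So the image of $\Lambda$ contains an open set, and this set meets every coset of the image of $H^2(X,2\pi i\Q)$.
\end{proof}

\begin{thm}\label{General}
Let $X$ be a smooth projective complex surface with $p_g>0$. For any countable family of curves $D_n\subset X$, the kernel of $\cl_\sB$ contains a class which is not represented by a cycle supported on $\bigcup D_n$. In particular, this kernel is uncountable, and contains elements of infinite order.
\end{thm}

\begin{proof}
Suppose that $\ker\cl_\sB$ is supported on $\bigcup D_n$. By \eqref{BSeq}, it has countable index in $F^2\CH_0(X)\cap\ker\cl$. After adding countably many curves, we may assume that the latter group is supported on $\bigcup D_n$ too. We may also assume that the $D_n$ increase, and that $D_1$ is smooth and ample. Let $M_n$ be the image of $\CH_0(D_n)$ in $\CH_0(X)$, and put $M=\bigcup M_n$.

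In an algebraic family of zero-cycles, the parameters whose class lies in $M_n$ form a countable union of closed subvarieties. This follows from Roitman's theorem \cite{Ro} that rational equivalence on symmetric powers is such a union, since the symmetric powers of $D_n$ are proper. The same is then true for $M$.

Fix a very ample $L$. Let $m$ be so large that $\dim J_\van(C)>g$ for smooth $C\in|L^m|$, where $g$ is as in Lemma~\ref{Onto}. For very general $C$, the abelian variety $J_\van(C)$ is simple. Indeed, the rational homology of an abelian subvariety is stable under a subgroup of finite index in the monodromy group. It is then stable under a power of each Picard--Lefschetz transvection, and so under the transvection itself. But the monodromy acts irreducibly on the vanishing cohomology \cite[Theorem 3.27]{V2}.

Take such a $C$ and a non-zero $\gamma\in H^1(C,\Z)_\van$. By Lemma~\ref{Onto}, there is a pair $(C',\gamma')$, with $C'$ of genus $g$, such that $\beta(C,\gamma)\beta(C',\gamma')$ is torsion. By \eqref{GreenFormula} and Lemma~\ref{Sheaf},
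\[
\iota_*b^\gamma+\iota'_*b^{\gamma'}\in F^2\CH_0(X)\cap\ker\cl\subset M\qquad\text{for all }b\in\C^*.
\]
Let $G\subset J_\van(C)\times J_\van(C')$ be the Zariski closure of the group of pairs $(b^\gamma,b^{\gamma'})$. It is an abelian subvariety. By Baire's theorem, all these pairs lie in one closed subvariety mapping into $M$. So $G$ maps into $M$.

The projection of $G$ to $J_\van(C)$ is non-zero, hence onto, and thus $\dim G>g$. So $G\cap(J_\van(C)\times0)$ has positive dimension, and by simplicity it is all of $J_\van(C)\times0$. We conclude that $\iota_*J_\van(C)\subset M$.

As $C$ runs over the smooth pointed curves in $|L^m|$, the groups $J_\van(C)$ form an irreducible variety. The Poincar\'e bundle defines a family of zero-cycle classes on $X$ parametrized by it. We have shown that a very general member lies in $M$. By Baire's theorem, every member does.

This holds for all large $m$, so $F^2\CH_0(X)\subset M$. Since $\Pic^0(D_1)\to\Alb(X)$ is onto, it follows that $M=\CH_0(X)$. Applying Baire's theorem once more, to the family of points of $X$, we find that $\CH_0(X)=M_n$ for some $n$. But if $\CH_0(X)$ is supported on a curve, then $p_g=0$, by Mumford's theorem \cite{M}, \cite[Theorem 10.17]{V2}. This is a contradiction.

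Finally, a countable subgroup of $\CH_0(X)$ is supported on countably many curves. The torsion subgroup is supported on a smooth ample curve, by Roitman's torsion theorem \cite[Theorem 10.14]{V2}. This gives the last sentence of the statement.
\end{proof}

\begin{rem}
Bloch's conjecture states that $F^2\CH_0(X)=0$ when $p_g=0$. A proof is given in the preprint \cite{OAI}, which we have not used above. Granting it, Theorem~\ref{General} answers Bloch's question for all surfaces: $\cl_\sB$ is injective if and only if $p_g=0$.

We have not been able to prove that $\cl$ kills the whole Albanese kernel of \emph{every} surface. By Proposition~\ref{Reduction}, Lemma~\ref{Onto} and \eqref{GreenFormula}, this is equivalent to $N(X)=H^2(X,\sO)$. Our proof of that equality needs three pencils of genus one. For a pencil of genus $g$, the analogue of Lemma~\ref{Moments} imposes $g$ sequences of conditions on one sequence of unknowns.
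\end{rem}

\end{document}
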